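# The Neumann problem for Hessian equations on nonconvex domains: a sharp curvature threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Qiu solved the problem $\sigma_k(D^2u)=f$, $u_\nu+u=\varphi$ on uniformly convex domains. We solve it on every strictly $(k-1)$-convex domain whose principal curvatures exceed $-k/(2k-2)$. This number is optimal for $3\le k\le (n+1)/2$. A weighted form of the condition also solves the pure Neumann problem on a class of nonconvex domains.

## 1. Introduction

Let $2\le k\le n$, and let $\Gamma_k$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. A $C^2$ function is *admissible* if its Hessian lies in $\Gamma_k$. For a domain $\Omega\subset\mathbb R^n$, let $\nu$ be the outer unit normal, and let $\kappa_1\le\dots\le\kappa_{n-1}$ be the principal curvatures of $\partial\Omega$, positive on spheres. The domain is *strictly $(k-1)$-convex* if $\sigma_j(\kappa)>0$ for $1\le j\le k-1$. Our standing hypothesis is:

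**(H)** $\Omega$ is a bounded, strictly $(k-1)$-convex $C^4$ domain, $f\in C^2(\overline\Omega)$ is positive, and $\varphi\in C^3(\overline\Omega)$.

For a constant $a>0$ we study
$$\sigma_k(D^2u)=f\ \text{ in }\Omega,\qquad u_\nu+au=\varphi\ \text{ on }\partial\Omega. \tag{1}$$
For $a=0$ the corresponding problem is to find $u$ and a constant $\beta$ with
$$\sigma_k(D^2u)=f\ \text{ in }\Omega,\qquad u_\nu=\varphi+\beta\ \text{ on }\partial\Omega. \tag{2}$$

### Previous results

Lions, Trudinger and Urbas [9] treated $k=n$, and Trudinger [14] treated balls. Ma and Qiu [11] solved (1), with $a=1$, on uniformly convex domains. Qiu and Xia [13] solved (2) on the same domains. To our knowledge, the best further results are the following.

* Chen and Zhang [2] solved (1) on convex, strictly $(k-1)$-convex domains, and asked what happens without convexity.
* The argument of [9, 11] extends to the "almost convex" case $a+2\kappa_1>0$. Liang, Yan and Zhu [7] state this condition in the setting of sum Hessian equations.
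* Jiang and Trudinger [6] solved (1) on a fixed strictly $(k-1)$-convex domain for sufficiently large $a$.
* Lyu [10] lowered the regularity required of the data on uniformly convex domains. For $3\le k\le n-2$, he also constructed nonconvex, strictly $(k-1)$-convex domains on which (1) or (2) has no classical solution.
* For $k=2$, Hung, Liu and Trudinger have noted that second derivative estimates hold on mean convex domains; see the introduction of [10].

Thus for $k\ge3$ the negative curvature must in general be restricted. We address how much of it can be allowed.

### New results

**Theorem 1.** *Assume (H), let $a\ge0$, and suppose that*
$$a+\Big(2-\frac2k\Big)\kappa_1>0\quad\text{on }\partial\Omega. \tag{3}$$
*More generally, it suffices that some positive $\rho\in C^2(\overline\Omega)$ satisfies*
$$-D^2\rho\in\overline{\Gamma}_k\ \text{ in }\Omega,\qquad \rho_\nu+\Big(a+\Big(2-\frac2k\Big)\kappa_1\Big)\rho>0\ \text{ on }\partial\Omega. \tag{4}$$
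*If $a>0$, then (1) has a unique admissible solution. If $a=0$, then (2) has an admissible solution for exactly one $\beta$, and it is unique up to an additive constant. In both cases $u\in C^{3,\alpha}(\overline\Omega)$ for all $\alpha<1$.*

Condition (3) is the case $\rho=1$ of (4). For $a=1$, the hypothesis $\kappa_1>0$ of [11] and the almost convexity condition $\kappa_1>-1/2$ are replaced by $\kappa_1>-k/(2k-2)$. The regularity of the data is that of [11].

Condition (4) allows nonconvex domains even when $a=0$. Let $k<n$, and take a convex, strictly $(k-1)$-convex domain on which $\kappa_1$ vanishes at exactly one point $x_*$. Then $\rho=1+\varepsilon\,\nu(x_*)\cdot x$ satisfies (4) for small $\varepsilon>0$. It still does so on all $C^2$-close domains, including nonconvex ones.

**Theorem 2.**

*(a) Let $3\le k\le n-2$, $m=\min\{k-1,n-k\}$, $a>0$ and $0<q<2-\frac2{m+1}$. There are $C^\infty$ data satisfying (H) and $a+q\kappa_1>0$ for which (1) has no admissible solution in $C^2(\Omega)\cap C^1(\overline\Omega)$. In particular, the constant $2-2/k$ in (3) is optimal for $3\le k\le(n+1)/2$.*

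*(b) Let $6\le k\le n-5$. There are data satisfying (H), with $\Omega$ smooth and convex, for which (2) has no admissible solution in $C^2(\overline\Omega)$. So for $a=0$ the inequality in (3) must in general be strict.*

Theorem 1 is new for every $3\le k\le n-1$. We do not determine the optimal constant when $(n+1)/2<k\le n-1$, nor do we settle the case of equality in (3) when $a>0$.

The proof gives two estimates that need neither (3) nor (4).

**Theorem 3.** *Assume (H), and let $u\in C^4(\Omega)\cap C^3(\overline\Omega)$ be an admissible solution of (1).*

*(a) $\max_{\partial\Omega}|u_{\nu\nu}|\le C\log\big(2+\max_{\overline\Omega}|D^2u|\big)$, where $C$ depends only on the data.*

*(b) If $1-2/k<\alpha<1$, then $\max_{\overline\Omega}|D^2u|$ is bounded in terms of the data, $\alpha$ and $\|u\|_{C^{1,\alpha}(\overline\Omega)}$.*

Part (b) is a boundary version of an interior theorem of Urbas [15]. Lyu [10, Proposition 3.1] proved such a bound for $\alpha>1-1/k$, under weaker assumptions on the data.

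The condition $a+2\kappa_1>0$ comes from differentiating the boundary condition twice. Using a two-point maximum principle in the spirit of Ishii and Lions [5], we show that a one-sided estimate of order $p\in(1,2)$ needs only $a+p\kappa_1>0$. A second maximum principle turns this estimate into a Hessian bound when $p>2-2/k$. Theorem 3(a) makes the boundary errors in both steps merely logarithmic, which closes the argument.

## 2. Preliminaries

In Sections 2–5 we assume (H) and $0<a\le a_0$, and $u\in C^4(\Omega)\cap C^3(\overline\Omega)$ is an admissible solution of (1). Positive constants $c,C$ depend only on $n,k,\Omega,a_0,\min f,\|f\|_{C^2},\|\varphi\|_{C^3}$, and on any further quantities in the hypotheses of the statement being proved.

Put $\psi=f^{1/k}$, and extend $\psi$ and $\varphi$ to $\mathbb R^n$ with comparable norms. Fix $d\in C^4(\mathbb R^n)$, positive in $\Omega$ and equal to the signed distance near $\partial\Omega$. Put $\nu=-Dd$ everywhere, and $\Omega_\mu=\{x\in\Omega:d(x)<\mu\}$.

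### The linearized operator

For the standard properties of $\sigma_k$ and $\Gamma_k$ used here, see [1, 16]. Let $F^{ij}$ be the derivative of $\sigma_k^{1/k}$ at $D^2u$, and set $L=F^{ij}\partial_{ij}$ and $F^{\nu\nu}=F^{ij}\nu_i\nu_j$. In a basis diagonalizing $D^2u$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, the matrix $F^{ij}$ is diagonal and $0<F^{11}\le\dots\le F^{nn}$. Put
$$\mathcal F=\sum F^{ii},\qquad \mathcal S=\sum F^{ii}|\lambda_i|,\qquad \mathcal G=\sum F^{ii}\lambda_i^2 .$$
Concavity and homogeneity give $Lu=\psi$, $Lu_i=\psi_i$, $Lu_{\xi\xi}\ge\psi_{\xi\xi}$, and
$$F^{ij}B_{ij}\ge\sigma_k(B)^{1/k}\qquad(B\in\overline\Gamma_k). \tag{5}$$
In particular $\mathcal F\ge1$. With $\lambda_n^-=\max\{-\lambda_n,0\}$ we have
$$\mathcal S\le\sqrt{\mathcal F\mathcal G},\qquad \mathcal S\le\psi+2\lambda_n^-\mathcal F,\qquad L|Du|^2=2\mathcal G+2Du\cdot D\psi. \tag{6}$$
Since $\sigma_1,\sigma_2>0$, we have $|\lambda_i|\le\sigma_1\le n\lambda_1$. The Newton–Maclaurin inequality $\sigma_{k-1}^{k-1}\ge c\,\sigma_1\sigma_k^{k-2}$ gives
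$$\mathcal F\ge c\,\lambda_1^{1/(k-1)}. \tag{7}$$

By strict $(k-1)$-convexity there are $A_0,c_0,\mu_0>0$ such that $d$ is the distance function in $\Omega_{\mu_0}$ and $-D^2d+A_0\,\nu\otimes\nu-c_0I\in\Gamma_k$ there. Hence
$$-Ld\ge c_0\mathcal F-A_0F^{\nu\nu}\quad\text{in }\Omega_{\mu_0}. \tag{8}$$

Part (ii) of the next lemma is a variant of inequalities in [2, 11].

**Lemma 4.**

*(i) If $B\in\Gamma_k$ and $B\le\Lambda I$, then $F^{ij}B_{ij}\ge c(n,k)\,\sigma_k(B)\Lambda^{1-k}\mathcal F$.*

*(ii) If $\lambda_n<0$, $R\ge0$ and $\lambda_i\le R|\lambda_n|$, then $F^{ii}\ge \mathcal F/(nk(1+R)^2)$.*

*Proof.* (i) The eigenvalues of $B$ have modulus at most $n\Lambda$. Let $\delta=c(n,k)\sigma_k(B)\Lambda^{1-k}$ with $c(n,k)$ small. Then $\delta\le\Lambda$, and
$$\sigma_k(B-tI)\ge\sigma_k(B)-C(n,k)\,t\Lambda^{k-1}>0\qquad(0\le t\le\delta).$$
Since $\Gamma_k$ is a component of $\{\sigma_k>0\}$, we get $B-\delta I\in\Gamma_k$. Apply (5) to this matrix.

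(ii) Since $F^{nn}\ge\mathcal F/n$, we may assume $i\ne n$. Let $s_j$ be the $j$-th elementary symmetric function of the eigenvalues other than $\lambda_i,\lambda_n$. Then $s_{k-2}>0$. Up to a common positive factor, $F^{ii}$ and $F^{nn}$ equal
$$X=s_{k-1}+\lambda_ns_{k-2},\qquad Y=s_{k-1}+\lambda_is_{k-2}.$$
From $X>0$ we get $|\lambda_n|s_{k-2}<s_{k-1}$, so $Y\le(1+R)s_{k-1}$. Newton's inequality $s_{k-2}s_k\le\frac{k-1}{k}s_{k-1}^2$ gives
$$XY=s_{k-1}^2+s_{k-2}\big(\sigma_k(\lambda)-s_k\big)\ge s_{k-1}^2/k .$$
Hence $X/Y\ge 1/(k(1+R)^2)$. ∎

### The gradient estimate

Define
$$w=\nu\cdot Du+au-\varphi,\qquad b=D\varphi-aDu-(D\nu)Du .$$
Then $w=0$ on $\partial\Omega$, and
$$Dw=D^2u\,\nu-b\ \text{ in }\overline\Omega,\qquad Dw=w_\nu\,\nu\ \text{ on }\partial\Omega. \tag{9}$$

The next proof follows the method of [3, 11]. We include it because we need uniformity as $a\to0$.

**Lemma 5.** *$|au|+\operatorname{osc}u+|Du|\le C$.*

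*Proof.* The subharmonic function $u$ attains its maximum on $\partial\Omega$, and $u_\nu\ge0$ at that point. So $au\le C$. For a large constant $C'$, the function $u-C'|x|^2$ has no interior minimum. The boundary condition at its minimum gives $au\ge-C$.

Put $\ell=1+\operatorname{osc}u$ and $g(t)=-\frac13\log(\max u+\ell-t)$. On the range of $u$,
$$\frac1{6\ell}\le g'\le\frac1{3\ell},\qquad g''=3g'^2,\qquad \operatorname{osc}g\le1 .$$
Let $v=Du-(\varphi-au)\nu$ and $P=|v|^2$. Where $|Du|$ is large, $P$ is comparable to $|Du|^2$, and
$$DP=2D^2u\,v+O(P),\qquad LP\ge2v\cdot Lv\ge-CP\mathcal F.$$
Consider a maximum point of $\Theta=\log P+Ad+g(u)$, and suppose that $|Du|/\ell$ is large there.

On $\partial\Omega$ the vector $v$ is tangent, so $D^2u(\nu,v)=b\cdot v=O(P)$ by (9). Thus $\Theta_\nu\le C-A$. Fixing $A$ large makes the maximum point interior.

In an eigenbasis, $D\Theta=0$ reads $2\lambda_iv_i=-Pg'u_i+O(P)$. Choose $i$ with $|u_i|\ge|Du|/\sqrt n$. Since $v_i=u_i+O(1)$, we get $\lambda_i<0$, so $F^{ii}\ge c\mathcal F$ by Lemma 4(ii). Using $D\log P=-A\,Dd-g'Du$, we obtain
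$$0\ge L\Theta\ge(g''-2g'^2)F^{jl}u_ju_l-C\mathcal F\ge\big(c|Du|^2\ell^{-2}-C\big)\mathcal F .$$
Hence $|Du|\le C\ell$ at the maximum point, and therefore everywhere.

Finally suppose $\operatorname{osc}u\ge1$. By the bound just proved, $u$ is within $\frac14\operatorname{osc}u$ of its maximum on a set of measure at least $c$, and likewise for its minimum. Poincaré's inequality and $\Delta u>0$ give
$$c(\operatorname{osc}u)^2\le\int_\Omega|Du|^2\le\int_{\partial\Omega}(u-\min u)\,u_\nu\le C\operatorname{osc}u .$$
So $\ell\le C$. ∎

By Lemma 5 and $Lu_i=\psi_i$,
$$|b|\le C,\qquad |Lw|+|Lb|+\sum_i|F^{ij}\partial_jb|\le C(\mathcal F+\mathcal S). \tag{10}$$
From now on we put
$$M=\max_{\overline\Omega}\max_i|\lambda_i|,\qquad N=\log M .$$
We may assume that $M$ exceeds any constant determined by the data, since otherwise the Hessian is already bounded.

## 3. The logarithmic normal estimate

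**Proposition 6.** *We have $|w|\le CNd$ in $\Omega$. Consequently*
$$|w_\nu|+|D^2u\,\nu|+|\partial_\nu b|\le CN\quad\text{on }\partial\Omega. \tag{11}$$

*Proof.* Fix $\mu<\mu_0$ so small that $2\mu\max|Du|\le\frac14$ and
$$1\le\log\frac1s\le\frac1{2A_0s}\qquad(0<s\le2\mu).$$
Assume $M\ge1/\mu$. For $A\ge1$ and either sign, consider on $\overline{\Omega}_\mu$ the function
$$Z=\pm w+d|Du|^2-\Phi(d),\qquad \Phi(t)=A\int_0^t\log\frac1{t'+1/M}\,dt' .$$
Here $A\le\Phi'\le AN$. The constants below do not depend on $A$.

We have $Z=0$ on $\partial\Omega$, and $Z\le0$ on $\{d=\mu\}$ if $A$ is large. Suppose $Z$ has a positive maximum, necessarily interior. Put $s=d+1/M$, so that $\Phi''=-A/s$. At the maximum, (6), (8) and (10) give
$$0\ge LZ\ge2d\,\mathcal G+c_0\Phi'\mathcal F+\frac A{2s}F^{\nu\nu}-C_1(\mathcal F+\mathcal S). \tag{12}$$
For large $A$, this and the second inequality in (6) force $\lambda_n\le-c\Phi'$.

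Let $\zeta=\nu\pm2d\,Du$, so that $|\zeta-\nu|\le\frac14$. From $DZ=0$ and (9),
$$|D^2u\,\zeta|\le C\Phi'\le C_2|\lambda_n| .$$
Let $\Pi$ be the orthogonal projection onto the eigenspaces with $\lambda_i>4C_2|\lambda_n|$. Then $|\Pi\zeta|\le\frac14$, so $|\Pi\nu|\le\frac12$. Applying Lemma 4(ii) to the remaining eigenvalues gives
$$F^{\nu\nu}\ge c\mathcal F .$$

We also have $C_1\mathcal S\le2d\,\mathcal G+C\mathcal F/s$. If $d\ge1/M$, this follows from $\mathcal S\le\sqrt{\mathcal F\mathcal G}$. If $d<1/M$, it follows from $\mathcal S\le M\mathcal F$. So (12) yields $0\ge(cA-C)\mathcal F/s$, which is false for large $A$.

Thus $Z\le0$, and $|w|\le\Phi(d)\le ANd$ in $\Omega_\mu$. Outside $\Omega_\mu$ the bound follows from Lemma 5. It implies $|w_\nu|\le CN$ on $\partial\Omega$. The rest of (11) follows from (9) and the definition of $b$. ∎

This proves Theorem 3(a).

## 4. A one-sided estimate of fractional order

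For $x,y\in\overline\Omega$ write
$$h=y-x,\qquad r=|h|,\qquad \eta=d(y)-d(x),$$
and define
$$E_0=u(y)-u(x)-Du(x)\cdot h,\qquad E=E_0+(b(x)\cdot h)\,\eta+r^2|Du(x)|^2 .$$
Then $E=E_0+O(r^2)$. For a function $J(x,y)$ put
$$\mathcal LJ=F^{ij}(x)\,\partial_{z_i}\partial_{z_j}J(x+z,y+z)\big|_{z=0},$$
$$\partial_{\nu(x)}J=\nu(x)\cdot D_xJ,\qquad \partial_{\nu(y)}J=\nu(y)\cdot D_yJ .$$
The quantities $\mathcal F,\mathcal S,\mathcal G$ are evaluated at $x$. Under simultaneous translation of $x$ and $y$, the vector $h$ is constant, while $\eta$ and its first two derivatives are $O(r)$.

If $y\in\partial\Omega$, Taylor's formula gives
$$d(x)=\nu(y)\cdot h+\tfrac12D^2d(y)(h,h)+O(r^3).$$
Moreover $-D^2d(y)(h,h)\ge\kappa_1(y)\big(r^2-(\nu(y)\cdot h)^2\big)$. Therefore
$$\nu(y)\cdot h=d(x)+O(r^2),\qquad \nu(y)\cdot h\ge(1-Cr)\,d(x)+\tfrac12\kappa_1(y)r^2-Cr^3. \tag{13}$$
Symmetrically, if $x\in\partial\Omega$,
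$$-\nu(x)\cdot h=d(y)+O(r^2),\qquad -\nu(x)\cdot h\ge(1-Cr)\,d(y)+\tfrac12\kappa_1(x)r^2-Cr^3. \tag{14}$$
We apply Taylor's formula only to $d,\nu,\varphi,\psi$, which are defined on $\mathbb R^n$. The segment from $x$ to $y$ need not lie in $\Omega$.

**Lemma 7.** *The following inequalities hold:*
$$\mathcal LE\ge F^{ij}(x)u_{ij}(y)-\psi(y)-Cr^2\mathcal F\qquad(x,y\in\Omega), \tag{15}$$
$$\partial_{\nu(y)}E+aE\le CN\big(d(x)+r^2\big)\qquad(y\in\partial\Omega), \tag{16}$$
$$\partial_{\nu(x)}E\le CN\big(d(y)+r^2\big)\qquad(x\in\partial\Omega). \tag{17}$$

*Proof.* First,
$$\mathcal LE_0=F^{ij}(x)u_{ij}(y)-\psi(x)-D\psi(x)\cdot h\ge F^{ij}(x)u_{ij}(y)-\psi(y)-Cr^2 .$$
By (6) and (10), the other two terms of $E$ contribute at least
$$r^2\big(2\mathcal G-C\mathcal S-C\mathcal F\big)\ge-Cr^2\mathcal F.$$
This proves (15).

Let $y\in\partial\Omega$. Using $w(y)=0$,
$$\begin{aligned}
\partial_{\nu(y)}E_0&=\nu(y)\cdot\big(Du(y)-Du(x)\big)\\
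&=\varphi(y)-\varphi(x)-a\big(u(y)-u(x)\big)-w(x)-\big(\nu(y)-\nu(x)\big)\cdot Du(x)\\
&=b(x)\cdot h-aE_0-w(x)+O(r^2).
\end{aligned}$$
The derivative of the second term of $E$ is $-b(x)\cdot h+O(d(x))$. That of the third is $O(d(x)+r^2)$, by (13). The terms $b(x)\cdot h$ cancel, and Proposition 6 gives (16).

Let $x\in\partial\Omega$. By (9),
$$\partial_{\nu(x)}E_0=-D^2u(x)(\nu,h)=-b\cdot h-w_\nu\,\nu\cdot h .$$
The derivatives of the other two terms of $E$ are
$$b\cdot h+(\partial_\nu b\cdot h-b\cdot\nu)\,d(y)\qquad\text{and}\qquad -2(\nu\cdot h)|Du|^2+2r^2D^2u(\nu,Du).$$
Again $b\cdot h$ cancels. Now (11) and (14) give (17). ∎

**Proposition 8.** *If (4) holds, there is $p\in(2-2/k,\,2)$ such that*
$$E\le CNr^p\quad\text{on }\overline\Omega\times\overline\Omega. \tag{18}$$

*Proof.* Subtract a small multiple of $|x|^2$ from $\rho$, approximate the result in $C^2$ by a smooth function, and take $p$ slightly larger than $2-2/k$. We may then assume that $\rho$ is smooth and that, for some $\gamma>0$,
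$$\rho\ge4\gamma,\quad -D^2\rho-2\gamma I\in\Gamma_k\ \text{ in }\overline\Omega,\qquad \rho_\nu+(a+p\kappa_1)\rho\ge4\gamma\ \text{ on }\partial\Omega. \tag{19}$$
Put
$$\theta=\tfrac12(a\rho-\nu\cdot D\rho),\qquad \Psi(x,y)=r^p\big(\rho(x)+\theta(x)\eta\big).$$
Let $0<r\le r_0$, where $r_0\le1$ is small. Then $\rho(x)+\theta(x)\eta\ge2\gamma$, and (5) gives
$$\mathcal L\Psi\le(-2\gamma+Cr)r^p\mathcal F\le-\gamma r^2\mathcal F. \tag{20}$$
If $y\in\partial\Omega$, then $\partial_{\nu(y)}\eta=-1$, and (13) gives
$$\partial_{\nu(y)}\Psi+a\Psi\ge\gamma r^{p-2}d(x)+r^p\Big[\big(\tfrac p2\kappa_1\rho-\theta+a\rho\big)(y)-Cr\Big].$$
If $x\in\partial\Omega$, then $\partial_{\nu(x)}\eta=1$, and (14) gives
$$\partial_{\nu(x)}\Psi\ge\gamma r^{p-2}d(y)+r^p\Big[\big(\tfrac p2\kappa_1\rho+\rho_\nu+\theta\big)(x)-Cr\Big].$$
By the choice of $\theta$, both expressions in round brackets equal $\frac12\big(\rho_\nu+(a+p\kappa_1)\rho\big)\ge2\gamma$. Since $r^{p-2}\ge1$, for small $r_0$ we get, respectively,
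$$\partial_{\nu(y)}\Psi+a\Psi\ge\gamma\big(d(x)+r^2\big),\qquad \partial_{\nu(x)}\Psi\ge\gamma\big(d(y)+r^2\big). \tag{21}$$

Consider $J=E-AN\Psi$ on $\{r\le r_0\}$, with $A$ a large constant. It vanishes for $r=0$ and is negative for $r=r_0$. Suppose it has a positive maximum at $(x,y)$.

* If $y\in\partial\Omega$, then $\partial_{\nu(y)}J+aJ\ge0$. This contradicts (16) and (21).
* If $x\in\partial\Omega$, then $\partial_{\nu(x)}J\ge0$. This contradicts (17) and (21).
* If both points are interior, then $\mathcal LJ\le0$. But $F^{ij}(x)u_{ij}(y)\ge\psi(y)$ by (5). So (15) and (20) give $\mathcal LJ\ge(AN\gamma-C)r^2\mathcal F>0$.

Hence $J\le0$, which proves (18) for $r\le r_0$. For $r\ge r_0$ it follows from Lemma 5. ∎

## 5. The Hessian bound

**Proposition 9.** *Suppose that $2-2/k<p<2$ and $E\le KNr^p$ on $\overline\Omega\times\overline\Omega$. Then $M$ is bounded in terms of $K$, $p$ and the data.*

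*Proof.* The test function has three ingredients.

First, following [9], define the quadratic form
$$Q(x,\xi)=u_{\xi\xi}-2(b\cdot\xi)(\nu\cdot\xi).$$
For a fixed unit vector $\xi$, (10) and $\mathcal S\le M\mathcal F$ give $LQ\ge-CM\mathcal F$. At a boundary point, (9) and (11) show that $\nu$ is an eigenvector of $Q$, with eigenvalue $w_\nu-b\cdot\nu=O(N)$. If $\xi$ is a unit tangent vector at that point, then $\partial_\nu Q=u_{\xi\xi\nu}$, because $\nu\cdot\xi=0$ and $\partial_\nu\nu=0$. Differentiating the boundary condition twice along $\partial\Omega$ therefore gives
$$|\partial_\nu Q(x,\xi)|\le C_3M\qquad(x\in\partial\Omega,\ \xi\perp\nu,\ |\xi|=1). \tag{22}$$

Second, let $\omega=\frac1{4n}\big(1-e^{-4n(C_3+1)d}\big)$. Then $0\le\omega\le\frac1{4n}$ and $L\omega\ge-C\mathcal F$ in $\Omega$, and $\omega_\nu=-C_3-1$ on $\partial\Omega$.

Third, let $\Upsilon(x,y)=r^2e^{-Ad(y)}$. By (13) and (14), we can fix $A$ so that
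$$\partial_{\nu(y)}\Upsilon\ge d(x)+r^2\quad(y\in\partial\Omega),\qquad \partial_{\nu(x)}\Upsilon\ge c\,d(y)-Cr^2\quad(x\in\partial\Omega). \tag{23}$$
Also $\Upsilon\ge cr^2$, $|D_y^2\Upsilon|\le C$ and $|\mathcal L\Upsilon|\le Cr^2\mathcal F$.

Set
$$\Lambda=M^{1/(k(k-1))},\qquad T=T_0\Lambda^{k-1}=T_0M^{1/k},$$
where $T_0$ will be chosen below. The constants $c,C$ do not depend on $T_0$ or $M$. The symbol $o(\cdot)$ refers to $M\to\infty$ with $T_0$ fixed, at a rate determined by $T_0,K,p$ and the data. In particular $N=o(\Lambda)$.

Let $(x,y,\xi)$ be a maximum point on $\overline\Omega\times\overline\Omega\times\mathbb S^{n-1}$ of
$$Z=\frac{Q(x,\xi)}M+\omega(x)+T\big(E(x,y)-\Lambda\Upsilon(x,y)\big).$$
We derive a contradiction when $M$ is large.

*Step 1: the two-point term is small.* Comparison with the point $(x,x,\xi)$ gives $E\ge\Lambda\Upsilon\ge0$. Hence $c\Lambda r^2\le E\le KNr^p$, and so $r^{2-p}\le CN/\Lambda$. The inequality $p>2-2/k$ is equivalent to $p/(2-p)>k-1$. Therefore
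$$TE+T\Lambda r^2\le CT_0\,N^{\frac2{2-p}}\,\Lambda^{k-1-\frac p{2-p}}=o(1). \tag{24}$$
Since $\max\lambda_1\ge M/n$, we have $\max Z\ge\frac1n-\frac CM$. By (24) and $\omega\le\frac1{4n}$, it follows that $Q(x,\xi)\ge M/(2n)$. Thus $\lambda_1(x)\ge cM$, and (7) gives
$$\mathcal F(x)\ge cM^{1/(k-1)},\qquad\text{so}\qquad T=o(\mathcal F(x)). \tag{25}$$

*Step 2: $x$ is interior.* Suppose $x\in\partial\Omega$. The vector $\xi$ is an eigenvector of $Q(x,\cdot)$ with eigenvalue at least $M/(2n)$, whereas $\nu$ has eigenvalue $O(N)$. So $\xi\perp\nu$. By (17) and (22)–(24),
$$0\le\partial_{\nu(x)}Z\le-1+T\Big[(CN-c\Lambda)\,d(y)+C(N+\Lambda)r^2\Big]\le-1+o(1),$$
a contradiction.

*Step 3: $y$ is interior.* Suppose $y\in\partial\Omega$. Since $E\ge0$ and $d(x)>0$, (16) and (23) give
$$0\le\partial_{\nu(y)}(E-\Lambda\Upsilon)\le(CN-\Lambda)\big(d(x)+r^2\big)<0,$$
a contradiction.

*Step 4: the interior inequality.* Maximality in $y$ gives $D_y^2E\le\Lambda D^2_y\Upsilon$. Since $D_y^2E=D^2u(y)+O(1)$, we get $D^2u(y)\le C\Lambda I$. By Lemma 4(i),
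$$F^{ij}(x)u_{ij}(y)\ge c\Lambda^{1-k}\mathcal F .$$
Using (15), (24) and (25), we conclude that
$$0\ge\mathcal LZ\ge-C\mathcal F+T\big(c\Lambda^{1-k}\mathcal F-C-C\Lambda r^2\mathcal F\big)\ge\big(cT_0-C-o(1)\big)\mathcal F .$$
Choose $T_0$ with $cT_0\ge C+1$. The last inequality is then impossible for large $M$. ∎

Any two points of $\overline\Omega$ are joined in $\overline\Omega$ by a path of length at most $Cr$. Hence $E\le C(1+\|u\|_{C^{1,\alpha}})r^{1+\alpha}$, and Proposition 9 with $p=1+\alpha$ proves Theorem 3(b).

## 6. Proof of Theorem 1

Under (4), Lemma 5 and Propositions 8 and 9 give
$$|au|+|Du|+|D^2u|\le C .$$
So $D^2u$ stays in a fixed compact subset of $\Gamma_k$, on which the concave operator $\sigma_k^{1/k}$ is uniformly elliptic.

As in [11, Section 5], we now use the estimate of Lieberman and Trudinger [8]. It states that for a concave, uniformly elliptic equation with boundary condition $u_\nu+au=\varphi$, and data of the regularity in (H), a $C^2(\overline\Omega)$ bound implies a $C^{2,\alpha_0}(\overline\Omega)$ bound for some $\alpha_0>0$. Apply it to $u-u(x_*)$ for a fixed $x_*\in\Omega$. Schauder theory then gives
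$$|au(x_*)|+\|u-u(x_*)\|_{C^{3,\alpha}(\overline\Omega)}\le C_\alpha\qquad(0<\alpha<1). \tag{26}$$

**The case $a>0$.** First let $f$ be smooth. For $0\le t\le1$ consider (1) with data
$$f_t=tf+(1-t)\binom nk,\qquad \varphi_t=t\varphi+(1-t)\Big(\nu\cdot x+\frac a2|x|^2\Big).$$
Consider the set of $t$ for which there is an admissible solution in $C^{3,\alpha}(\overline\Omega)$. It contains $0$, with solution $|x|^2/2$. It is open, because the linearized Robin problem is invertible for $a>0$ [4, Theorem 6.31]. Such solutions are smooth in $\Omega$, so (26) applies uniformly in $t$, and the set is closed. Hence it contains $1$.

For $f\in C^2(\overline\Omega)$, approximate $f$ in $C^2$ by smooth functions and use (26).

The difference of two admissible solutions solves a linear elliptic equation with no lower order terms, and satisfies the homogeneous Robin condition. It vanishes by the maximum principle.

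**The case $a=0$.** Condition (19) for $a=0$ implies (19) for every $a\in(0,1]$, with the same $\rho,p,\gamma$. Thus the solutions $u_a$ of (1) satisfy (26) uniformly in $a\in(0,1]$. Along a sequence $a\to0$, the functions $u_a-u_a(x_*)$ converge in $C^3(\overline\Omega)$, and $-au_a$ converges uniformly to a constant $\beta$. The limit is an admissible $C^{3,\alpha}$ solution of (2).

The difference of two solutions of (2) attains its maximum and its minimum on $\partial\Omega$. Its normal derivative is constant, and so must be zero. Hence $\beta$ is unique, and by Hopf's lemma the difference is constant. ∎

## 7. Proof of Theorem 2

The examples are of Pogorelov type [12]. Lyu [10, Example 5.1] used singular solutions with smooth Robin data to obtain nonexistence. Here we also control the curvature of the whole boundary.

Write $x=(y,z)\in\mathbb R^m\times\mathbb R^{n-m}$, where $2\le m\le\min\{k-1,n-k\}$, and let $\Sigma=\{y=0\}$. Both examples have the form
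$$U=V(y,z_1)+\frac12\sum_{j=2}^{k-m}z_j^2 .$$
The function $V$ is $C^1$, vanishes on $\Sigma$, and satisfies $V\ge|y|^p$ for some $p<2$. Off $\Sigma$ it is smooth, with positive definite Hessian in $(y,z_1)$. Since $U$ depends on exactly $k$ variables, it is admissible off $\Sigma$, and there
$$f:=\sigma_k(D^2U)=\det D^2_{(y,z_1)}V.$$
In both examples $f$ extends to a positive function on $\overline\Omega$.

**Comparison.** *If $u\in C^2(\Omega)$ is admissible and $\sigma_k(D^2u)=f$, then $U-tu$ has no interior maximum for $0<t<1$, and no interior minimum for $t>1$.*

Off $\Sigma$, this follows from the monotonicity of $\sigma_k$ on $\Gamma_k$. On $\Sigma$, no $C^2$ function touches $U$ from above, because $V\ge|y|^p$. Also, $U$ is constant on an $(n-k+1)$-plane through each point of $\Sigma$. A function touching $U$ from below there has $\lambda_k\le0$, so it is not admissible. This proves the assertion.

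### Part (a)

Let $m=\min\{k-1,n-k\}$ and $p=2m/(m+1)$. A dilation multiplies $a$ and the curvatures by the same factor, so it suffices to treat one value of $a$.

*The model domain.* Let
$$\Omega^\tau=\{|z|^2+|y|^4-\tau|y|^2<1\}.$$
For $\tau=0$ all curvatures are nonnegative, and at each point at least $n-m-1\ge k-1$ of them are positive. So we can fix a small $\tau>0$ for which $\Omega^\tau$ is strictly $(k-1)$-convex.

The Hessian of the defining function is at least $-2\tau I$, and it is nonnegative unless $|y|^2<\tau/2$. At boundary points with $|y|^2<\tau/2$ we have $|z|\ge1$, so the gradient has length at least $2$. Hence $\kappa_1\ge-\tau$ everywhere. Put $a=p\tau$. Then
$$a+q\kappa_1\ge(p-q)\tau>0\quad\text{on }\partial\Omega^\tau .$$

*The solution.* Let $V=|y|^pH(z_1)$ with $H=1+\varepsilon z_1^2$. Since $p(m+1)=2m$,
$$f=p^mH^{m-1}\big((p-1)HH''-pH'^2\big).$$
For small $\varepsilon>0$ this is smooth and positive on $\{|z|\le2\}$. The Hessian of $V$ in $y$ is positive definite off $\Sigma$, and hence so is its Hessian in $(y,z_1)$.

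*Adjusting the boundary.* Put $s=|y|^2$. Near $\Sigma\cap\partial\Omega^\tau$ the model domain is $\{G_0<0\}$, where
$$G_0(s,z)=|z|-\sqrt{1+\tau s-s^2}.$$
On the boundary of a domain $\{G(|y|^2,z)<0\}$, we have $V_\nu+aV=0$ provided that
$$2pG_s+\frac{H'}HG_{z_1}+a\sqrt{4sG_s^2+|D_zG|^2}=0. \tag{27}$$
Prescribe $G(0,z)=|z|-1$. At $s=0$ the radicand is $1$, and the derivative of the left side of (27) with respect to $G_s$ is $2p$. So this Cauchy problem is noncharacteristic. The method of characteristics gives a smooth solution for $\frac12\le|z|\le\frac32$ and small $|s|$.

Evaluating (27) at $s=0$ and using $a=p\tau$, we find
$$G-G_0=-\frac{\varepsilon\,s\,z_1^2}{pH|z|}+s^2R_\varepsilon(s,z),$$
with $R_\varepsilon$ smooth. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and put
$$\widehat G=G_0+\chi(s/\delta^2)(G-G_0).$$
In the variables $(y,z)$,
$$\|\widehat G-G_0\|_{C^2}\le C\varepsilon+C_\varepsilon\delta^2 .$$

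Choose $\varepsilon$ small and then $\delta$ small. Replace the part of $\partial\Omega^\tau$ in $\{|y|\le\delta\}$ by $\{\widehat G=0\}$. The resulting smooth domain $\Omega$ is $C^2$-close to $\Omega^\tau$. It is therefore strictly $(k-1)$-convex and satisfies $a+q\kappa_1>0$. Since $V_\nu+aV=0$ on $\partial\Omega$ near $\Sigma$, the function $\varphi=U_\nu+aU$ is smooth on $\partial\Omega$. Extend it smoothly to $\overline\Omega$.

*Nonexistence.* Suppose $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ is an admissible solution of (1). For $0<t<1$, the maximum of $U-tu$ is attained on $\partial\Omega$, and at that point
$$0\le(U-tu)_\nu=(1-t)\varphi-a(U-tu).$$
Letting $t\uparrow1$ gives $U\le u$. The minima for $t\downarrow1$ give $U\ge u$ in the same way. So $u=U$, which is not $C^2$ in $\Omega$. This contradiction proves (a).

### Part (b)

Take $m=5$ and $V=|y|^{6/5}+|y|^4z_1^2$. Direct calculation gives
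$$f=\Big(\frac65+4\vartheta\Big)^4\Big(\frac{12}{25}-40\vartheta\Big),\qquad \vartheta=|y|^{14/5}z_1^2,$$
which is a $C^2$ function. Let $\zeta$ be smooth and convex, with $\zeta=0$ on $[0,1]$ and $\zeta'>0$ on $(1,\infty)$. Put
$$\Omega=\{|z|^2+\zeta(|y|^2)<\varepsilon^2\}.$$
For small $\varepsilon$ we have $f>0$ on $\overline\Omega$, and the Hessian of $V$ in $(y,z_1)$ is positive definite on $\overline\Omega\setminus\Sigma$.

The domain is smooth, bounded and convex, with at least $n-6\ge k-1$ positive curvatures at each boundary point. Near $\Sigma$ its boundary is the cylinder $|z|=\varepsilon$, on which $|y|^{6/5}$ has zero normal derivative. Thus $\varphi=U_\nu$ is smooth on $\partial\Omega$, and (H) holds.

Suppose $u\in C^2(\overline\Omega)$ is an admissible solution of (2). For $t>1$, at the boundary minimum of $U-tu$ we have $(1-t)\varphi-t\beta\le0$. Letting $t\downarrow1$ gives $\beta\ge0$. Hence $(U-u)_\nu\le0$ on $\partial\Omega$.

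Let $S\subset\overline\Omega$ be the nonempty closed set on which $U-u$ is maximal. Through every point of $\Sigma\cap\overline\Omega$, short segments in the $y$-directions lie in $\overline\Omega$. Since $V\ge|y|^{6/5}$ and $u\in C^2(\overline\Omega)$, the set $S$ misses $\Sigma$.

Near each point of $S$, the function $U-u$ therefore solves a linear uniformly elliptic equation with no lower order terms. The strong maximum principle and Hopf's lemma show that $S$ is open in $\overline\Omega$. So $S=\overline\Omega$, which contradicts $S\cap\Sigma=\emptyset$. ∎
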